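\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,indentfirst,cite}
\usepackage[T1]{fontenc}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks
\def\vp{\varphi}
\def\ep{\epsilon}
\def\dd{\,\mathrm{d}}
\def\cG{\mathcal{G}}
\def\cT{\mathcal{T}}
\def\cL{\mathcal{L}}
\def\cV{\mathcal{V}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\diam}{diam}
\begin{document}

\title{Convergence to Equilibrium and Generic Formation of Lipid Rafts\\
in a Non-equilibrium Cahn-Hilliard-diffusion System\\ with Singular Potential}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We prove that the non-equilibrium membrane model of Garcke, Kampmann, R\"atz and R\"oger forms lipid rafts, and we determine their size. We work on an arbitrary smooth closed surface, with infinite cytosolic diffusivity and the logarithmic potential. First, although the free energy need not decrease, every weak solution converges to a single steady state, which is stable for a residual set of initial data. Next, let $\ell$ be the power $-1/3$ of the limiting cholesterol exchange rate. Suppose that the mean composition is spinodal, that $\ell$ is small, and that the interface width $\ep$ and the affinity parameter $\delta$ are small relative to $\ell$. Then every stable steady state consists of microdomains: each ball of radius $C\ell$ contains both lipid phases in nearly the lever-rule proportions, and each domain has diameter at least $\ell/C$. No minimality, symmetry or energy bound is assumed. Finally, the restriction on $\delta$ has the right order, since for $\delta\geq C\ell$ an open set of initial data leads to macrodomains.
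\end{abstract}

\section{Introduction}

We represent a cell by a bounded domain $\Omega\subset\mathbb{R}^3$ and its membrane by the boundary $\Gamma$, a smooth connected surface with Laplace-Beltrami operator $\Delta$. This paper concerns the following system on $\Gamma\times(0,+\infty)$, proposed by Garcke, Kampmann, R\"atz and R\"oger \cite{GKRR}:
\begin{subequations}\label{sys}
\begin{align}
&\partial_t\vp=\Delta\mu, && \mu=-\ep\Delta\vp+\frac1\ep W'(\vp)-\frac12\eta,\\
&\partial_t v=\Delta\eta+q, && \eta=\frac2\delta(2v-1-\vp),\\
&q=B_1u(1-v)-B_2v, && |\Omega|u+\int_\Gamma v\dd S=M. \label{sysc}
\end{align}
\end{subequations}
The phase function $\vp\in[-1,1]$ distinguishes saturated from unsaturated lipids, and its mean value $m$ is conserved. The unknowns $v$ and $u=u(t)$ are the cholesterol concentrations on the membrane and in the cytosol. The potential $W$ is a double well, $\ep$ is the interface width, and $1/\delta$ measures the affinity of cholesterol for saturated lipids. The system arises from a bulk-surface model when the cytosolic diffusivity tends to infinity, and it is known as the reduced system.

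In artificial membranes, lipid domains coarsen until they are comparable to the whole membrane. Lipid rafts in living cells stay much smaller. One proposed explanation is that the constant recycling of membrane components arrests coarsening \cite{Fo,GSR}, at a size proportional to the cube root of the recycling time; see the review \cite{DMC}. The model \eqref{sys} was designed to test this mechanism. Its exchange term $q$ describes attachment and detachment of cholesterol, and it can increase the free energy.

The simulations in \cite{GKRR} support the explanation. With \eqref{sysc} they show stripes and spots, whereas dissipative exchange laws leave a single macrodomain. That paper also relates the stationary states formally to the Ohta-Kawasaki energy \cite{OK}, taking convergence to a stationary state as an assumption. For a quartic potential, Abels and Kampmann \cite{AK} proved well-posedness, the existence of stationary solutions, and convergence to a modified Ohta-Kawasaki equation as $\delta\to0$. Wu and Xu \cite{WX} treated singular potentials. They proved convergence to equilibrium for a dissipative exchange law with a decaying rate, and they constructed a global attractor for \eqref{sys}. These works leave open the question for which the model was built: do the solutions of \eqref{sys} settle on microdomains, and of what size?

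To describe our answer, let $u_*$ be the positive root of
\begin{equation}\label{P}
P(u)=(B_1u+B_2)(M-|\Omega|u)-B_1|\Gamma|u,
\end{equation}
and set
\begin{equation}\label{ell}
B_*=B_1u_*+B_2,\qquad \gamma=\frac{B_*}4,\qquad \ell=\gamma^{-1/3}.
\end{equation}
The length $\ell$ is independent of $\ep$ and $\delta$. The long-time behavior will be governed by the screened Ohta-Kawasaki energy
\begin{equation}\label{E}
E(\vp)=\int_\Gamma\Big[\frac\ep2|\nabla\vp|^2+\frac1\ep W(\vp)+\frac\gamma2(\vp-m)\,G(\vp-m)\Big]\dd S,\qquad G=(-\Delta+\delta\gamma)^{-1}.
\end{equation}
Our results are the following.
\begin{itemize}
\item[(1)] For all parameter values, every weak solution converges to a critical point of $E$. For generic initial data this critical point is stable (Theorem \ref{thm:conv}).
\item[(2)] If $\ep,\delta\ll\ell\ll1$ and $m$ is spinodal, every stable critical point of $E$ consists of domains of size $\ell$, everywhere on $\Gamma$ (Theorem \ref{thm:size}). This is the main estimate of the paper. With (1), it shows that generic solutions form rafts (Theorem \ref{thm:raft}).
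\item[(3)] If $\delta\gg\ell$, an open set of solutions forms macrodomains (Theorem \ref{thm:macro}). Thus recycling alone does not guarantee rafts: the affinity must also be strong enough.
\end{itemize}

The scale $\gamma^{-1/3}$ is well understood for \emph{global minimizers} of Ohta-Kawasaki energies. Uniform distribution of energy and mass was proved by Alberti, Choksi and Otto \cite{ACO} for sharp interfaces and by Spadaro \cite{Sp} for diffuse ones; see \cite{Re} for recent progress on exact minimizers. But the evolution has no reason to reach a global minimizer, and there are many other stable patterns \cite{AFM,RW}. Muratov \cite{Mu} argued on physical grounds that stability alone should fix the scale, because wide domains corrugate and small ones collapse. To our knowledge, (2) is the first proof of a pointwise statement of this kind for a diffuse-interface energy.

The difficulty is that stability gives no bound on the energy. Arbitrarily many transition layers may cluster, and a variation that moves all of them together costs too much nonlocal energy to detect an instability. One has to move a single layer. For the local Allen-Cahn equation without forcing, Wang and Wei \cite{WW} achieve this by a reduction to the Toda system; see also \cite{SZ,To,CM} and the recent works \cite{CFFFS,LLW}. We use a different device, modelled on the Birman-Schwinger principle. It expresses the second variation through a positive kernel, in a form resembling the stability inequality for nonlocal minimal surfaces \cite{DDW}. The maximum principle then shows that the other layers contribute with a favorable sign, so no expansion of their interaction is needed.

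\medskip\emph{Plan of the paper}. Section \ref{sec:main} states the results. Section \ref{sec:dyn} treats the evolution. Section \ref{sec:layers} describes the transition layers of a stable steady state, and Section \ref{sec:size} proves the size estimates. Section \ref{sec:macro} deals with weak affinity.

\section{Main Results}\label{sec:main}
\subsection{Preliminaries}

We write $\langle f\rangle$ for the mean value, $(\cdot,\cdot)$ and $\|\cdot\|$ for the inner product and norm of $L^2$, and $\|f\|_{-1}^2=(f,(-\Delta)^{-1}f)$ when $\langle f\rangle=0$. The subscript $(0)$ on a function space indicates zero mean. The geodesic distance is $d(x,y)$, and $B_r(x)$ is a geodesic ball. Tangent vectors are regarded as vectors of $\mathbb{R}^3$. We put $\log_+=\max\{\log,0\}$.

\medskip\textbf{Basic assumptions}.
\begin{itemize}
\item[\textbf{(H1)}] For some $0<\theta<\theta_0$,
$$W(r)=\frac\theta2\big[(1+r)\log(1+r)+(1-r)\log(1-r)\big]-\frac{\theta_0}2r^2.$$
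We denote its minimum points by $\pm p$ and set $\lambda=W''(p)^{1/2}$.
\item[\textbf{(H2)}] The constants $\ep,\delta,B_1,B_2,M$ are positive and $|m|<1$.
\item[\textbf{(H3)}] $|m|<s_*:=(1-\theta/\theta_0)^{1/2}$, that is, $W''(m)<0$.
\end{itemize}
The phase space is the complete metric space
$$\cV=\Big\{(\vp,v)\in H^1(\Gamma)\times L^2(\Gamma):\ |\vp|\le1,\ \langle\vp\rangle=m,\ 0\le\int_\Gamma v\dd S\le M\Big\}.$$

\begin{definition}
A steady state is a smooth function $\vp:\Gamma\to(-1,1)$ with $\langle\vp\rangle=m$ such that, for some function $\psi$,
\begin{equation}\label{steady}
-\ep\Delta\vp+\ep^{-1}W'(\vp)+\psi=0,\qquad \psi-\langle\psi\rangle=\gamma G(\vp-m).
\end{equation}
It is stable if $\int_\Gamma\big[\ep|\nabla\xi|^2+\ep^{-1}W''(\vp)\xi^2+\gamma\,\xi G\xi\big]\dd S\ge0$ for all $\xi\in H^1_{(0)}(\Gamma)$.
\end{definition}

\textbf{Analytic tools}. The first lemma is \cite[Theorem 2.4, Corollary 2.1 and Lemma 5.1]{WX}. It is stated there for $\ep=1$, to which the general case reduces by a dilation.

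\begin{lemma}\label{lem:WX}
Assume \textbf{(H1)} and \textbf{(H2)}. Every datum in $\cV$ generates a unique global weak solution of \eqref{sys} with values in $\cV$. It satisfies $\mu,\eta\in L^2(0,t_0;H^1)$ and $W'(\vp)\in L^2(0,t_0;L^2)$ for all $t_0>0$. The solution map is continuous in time and in the datum, and bounded sets have bounded orbits. For every $t_0>0$ the solution is bounded in $H^3\times H^1$ on $[t_0,+\infty)$, and $\sup_{t\ge t_0}\|\vp(t)\|_{L^\infty}<1$.
\end{lemma}

Near a steady state, $E$ is analytic on the functions in $H^2$ with mean $m$, and its Hessian is self-adjoint with compact resolvent. Hence the {\L}ojasiewicz-Simon inequality \cite{Si,Ch} applies.

\begin{lemma}\label{lem:LS}
For every steady state $\vp_*$ there are $\alpha\in(0,1/2]$ and $C$ such that $|E(\vp)-E(\vp_*)|^{1-\alpha}\le C\|E'(\vp)\|$ for all $\vp$ with mean $m$ in an $H^2$-neighborhood of $\vp_*$. Here $E'$ is the gradient in $L^2_{(0)}$.
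\end{lemma}

\begin{lemma}[\cite{BCN,GG,Da}]\label{lem:Liou}
Let $f$ be smooth and let $\vp$ be a bounded solution of $\Delta\vp=f(\vp)$ in $\mathbb{R}^2$. If $\int(|\nabla\xi|^2+f'(\vp)\xi^2)\ge0$ for all $\xi\in C_c^\infty$, then $\vp$ is constant or is a strictly monotone function of one linear coordinate.
\end{lemma}

\begin{lemma}[{\cite{BT}, \cite[Section III.6]{Te}}]\label{lem:BU}
Let $\mathbb{A}$ be a positive self-adjoint operator on a Hilbert space $\mathbb{H}$, with form domain $\mathbb{V}$. Suppose that $y\in L^\infty(0,t_0;\mathbb{V})\cap L^2(0,t_0;D(\mathbb{A}))$ satisfies $\|y'+\mathbb{A}y\|_{\mathbb{H}}\le C\|y\|_{\mathbb{V}}$ and $y(t_0)=0$. Then $y\equiv0$.
\end{lemma}

We also use the standard heat kernel bounds on a closed surface (see, e.g., \cite{LY}). For all $t>0$,
\begin{equation}\label{heat}
p_t(x,y)\le C\Big(\frac1t+\frac1{|\Gamma|}\Big)e^{-d(x,y)^2/(Ct)},\qquad \Big|p_t-\frac1{|\Gamma|}\Big|\le\frac Ct,\qquad|\nabla_xp_t|\le\frac C{t^{3/2}}.
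\end{equation}
The constant $C$ does not change when $\Gamma$ is dilated.

\subsection{Statement of results}

\begin{theorem}[Convergence to equilibrium]\label{thm:conv}
Assume \textbf{(H1)} and \textbf{(H2)}.
\begin{itemize}
\item[(1)] For every datum in $\cV$, we have $u(t)\to u_*$ and $(\vp(t),v(t))\to(\vp_\infty,v_\infty)$ in $H^2\times L^2$ as $t\to+\infty$. The function $\vp_\infty$ is a steady state, and
\begin{equation}\label{vinf}
v_\infty-\langle v_\infty\rangle=\tfrac12(\vp_\infty-m)-\tfrac\delta2(\psi_\infty-\langle\psi_\infty\rangle).
\end{equation}
\item[(2)] The data for which $\vp_\infty$ is stable contain a dense $G_\delta$ subset of $\cV$.
\end{itemize}
\end{theorem}

\begin{theorem}[Size of stable patterns]\label{thm:size}
Assume \textbf{(H1)}--\textbf{(H3)} and let $\varrho\in(0,p)$. There are $c_*,C_*>0$, depending only on $\Gamma,\theta,\theta_0,m,\varrho$, such that if
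\begin{equation}\label{regime}
\ep\le c_*\ell,\qquad\delta\le c_*\ell,\qquad\ell\le c_*,
\end{equation}
then every stable steady state $\vp$ and its interface $\Sigma=\{\vp=m\}$ have the following properties.
\begin{itemize}
\item[(1)] Every point of $\Gamma$ is within distance $C_*\ell$ of $\Sigma$. In every ball of radius $r\in[C_*\ell,c_*]$, the sets $\{|\vp\mp p|<\varrho\}$ occupy area fractions within $\varrho$ of $(p\pm m)/(2p)$.
\item[(2)] $\Sigma$ is a finite union of disjoint smooth closed curves, each of diameter at least $\ell/C_*$. Their curvature $k$ satisfies $\int k^2\dd s\le C_*/\ell$ on every arc of length at most $\ell$.
\item[(3)] On $\Gamma$ we have $|\psi|\le C_*/\ell$ and
$$\big||\vp|-p\big|\le C_*\big(e^{-\dist(\cdot,\Sigma)/(C_*\ep)}+\ep/\ell\big).$$
\end{itemize}
\end{theorem}

Combining the two theorems answers the question raised in the introduction.

\begin{theorem}[Raft formation]\label{thm:raft}
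Assume \textbf{(H1)}--\textbf{(H3)} and \eqref{regime}. For all data in a dense $G_\delta$ subset of $\cV$, the solution of \eqref{sys} converges to a steady state with properties (1)--(3) of Theorem \ref{thm:size}. In particular, every component of $\{\vp_\infty\ne m\}$ has diameter at least $\ell/C_*$ and contains no ball of radius larger than $C_*\ell$. Cholesterol is enriched in the saturated phase:
$$\big|v_\infty-\langle v_\infty\rangle-\tfrac12(\vp_\infty-m)\big|\le C_*\delta/\ell.$$
\end{theorem}

In this regime the total length of the interface is at least of order $1/\ell$. This fails for weak affinity.

\begin{theorem}[Macrodomains]\label{thm:macro}
Assume \textbf{(H1)}--\textbf{(H3)}. There are $c,C>0$, depending only on $\Gamma,\theta,\theta_0,m$, with the following property. If $\delta\ge C\ell$ and $\ep\le c\min\{\delta,1\}$, then for a nonempty open set of data in $\cV$ the limit satisfies $\||\vp_\infty|-p\|\le C(\ep^{1/2}+\ep/\delta)$ and has a level set $\{\vp_\infty=t\}$, $|t|\le p/2$, of length at most $C$.
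\end{theorem}

\begin{remark}
The lower bound in Theorem \ref{thm:size} concerns the diameter of a domain, and thin stripes are not excluded. We do not treat finite cytosolic diffusivity, non-spinodal $m$, or the intermediate range $c_*\ell<\delta<C\ell$. For minimizers of screened sharp-interface energies, a threshold of the kind in Theorem \ref{thm:macro} is known; see \cite{Re} and its references.
\end{remark}

\section{Long-time Behavior of the Reduced System}\label{sec:dyn}

\subsection{A gradient structure}

As observed in \cite{GKRR}, the function $u$ solves $|\Omega|u'=P(u)$. The concave quadratic $P$ has one negative root, and its other root $u_*$ lies in $(0,M/|\Omega|)$. Therefore $B(t)=B_1u(t)+B_2$ satisfies
\begin{equation}\label{Bt}
|B(t)-B_*|\le|B(0)-B_*|e^{-a_0t},
\end{equation}
with $a_0>0$ independent of the datum. The function $w=v-\langle v\rangle$ solves $\partial_tw=\Delta\eta-B(t)w$. As in the Ohta-Kawasaki equation, the linear reaction term is the $H^{-1}$-gradient of a nonlocal energy. For $Z=(\vp,w)$ define
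$$J(Z)=\int_\Gamma\Big[\frac\ep2|\nabla\vp|^2+\frac1\ep W(\vp)+\frac1{2\delta}(2w-\vp+m)^2\Big]\dd S+\frac{B_*}2\|w\|_{-1}^2 .$$
Its gradient is $J'(Z)=\big(\mu-\langle\mu\rangle,\ \eta-\langle\eta\rangle+B_*(-\Delta)^{-1}w\big)$, so that
\begin{equation}\label{flow}
\partial_tZ=\Delta J'(Z)-(B(t)-B_*)(0,w).
\end{equation}
Completing the square in $w$ gives
\begin{equation}\label{square}
J(\vp,w)=E(\vp)+\frac2\delta\|w-w_\vp\|^2+\frac{B_*}2\|w-w_\vp\|_{-1}^2,\qquad w_\vp=\frac12(1-\delta\gamma G)(\vp-m).
\end{equation}
Thus the critical points of $J$ with $\max|\vp|<1$ are the pairs $(\vp,w_\vp)$ with $\vp$ a steady state. The Hessian of $J$ at such a pair is nonnegative exactly when $\vp$ is stable. Moreover, Lemma \ref{lem:LS} and \eqref{square} give $|J(Z)-J(Z_*)|^{1-\alpha}\le C\|J'(Z)\|$ in an $H^2\times L^2$-neighborhood of each such critical point $Z_*$.

\subsection{Proof of Theorem \ref{thm:conv}}

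\textbf{Step 1. Convergence.} Let $\mathcal{D}=\|\nabla J'(Z)\|$. Lemma \ref{lem:WX} justifies the chain rule for $t>0$. By \eqref{flow} and the inequalities of Poincar\'e and Young,
\begin{equation}\label{dJ}
\frac{\mathrm{d}}{\mathrm{d}t}J(Z)\le-\frac12\mathcal{D}^2+C|B(t)-B_*|^2\|w\|^2,\qquad\|\partial_tZ\|_{-1}\le\mathcal{D}+Ce^{-a_0t}.
\end{equation}
For a suitable $C'$, the function $\mathcal{J}=J(Z)+C'e^{-2a_0t}$ therefore satisfies $\mathcal{J}'\le-\frac12(\mathcal{D}^2+e^{-2a_0t})$. It decreases strictly to a limit $J_\infty$, and $\mathcal{D}$ and $\|\partial_tZ\|_{-1}$ are square integrable.

By Lemma \ref{lem:WX}, the orbit for $t\ge1$ is precompact in $H^2\times L^2$ and separated from $\pm1$. If $Z(t_j)\to Z_\infty$ with $t_j\to+\infty$, then $Z(t_j+s)\to Z_\infty$ for all $s\in[0,1]$. Hence $J'(Z_\infty)=0$ and $J(Z_\infty)=J_\infty$. Covering the $\omega$-limit set by finitely many neighborhoods, we find $\alpha\in(0,1/2]$ such that $(\mathcal{J}-J_\infty)^{1-\alpha}\le C(\mathcal{D}+e^{-a_0t})$ for large $t$. As in \cite{HT}, it follows that
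$$-\frac{\mathrm{d}}{\mathrm{d}t}(\mathcal{J}-J_\infty)^\alpha\ge c(\mathcal{D}+e^{-a_0t})\ge c\|\partial_tZ\|_{-1}.$$
So $Z(t)$ converges in $H^{-1}$, and by compactness in $H^2\times L^2$. Formula \eqref{vinf} is the identity $w_\infty=w_{\vp_\infty}$. This proves (1).

\medskip\textbf{Step 2. A cone condition near an unstable state.} For (2) we follow the idea of the classical center-stable manifold argument \cite{He}. Let $\mathbb{H}=H^{-1}_{(0)}\times H^{-1}_{(0)}$ and $\mathbb{V}=H^1_{(0)}\times L^2_{(0)}$. Consider the symmetric forms on $\mathbb{V}$ given by
$$\mathfrak{a}_{a,B}(\zeta,\zeta)=\int_\Gamma\Big[\ep|\nabla\zeta_1|^2+\frac a\ep\zeta_1^2+\frac1\delta(2\zeta_2-\zeta_1)^2\Big]\dd S+B\|\zeta_2\|_{-1}^2 .$$
Take two solutions with the same $u(0)$, and hence the same $B(t)$. Their difference solves
\begin{equation}\label{lin}
(\partial_t\zeta,Y)_{\mathbb{H}}+\mathfrak{a}_{a(t),B(t)}(\zeta,Y)=0\qquad\forall\,Y\in\mathbb{V},
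\end{equation}
where $a$ is the average of $W''$ between the two phase functions.

Let $\vp_*$ be an unstable steady state and $\mathfrak{a}_*=\mathfrak{a}_{W''(\vp_*),B_*}$. Let $\Pi\ne0$ be the $\mathbb{H}$-orthogonal projection onto the finite-dimensional negative eigenspace of $\mathfrak{a}_*$, and write $\zeta^-=\Pi\zeta$, $\zeta^+=\zeta-\zeta^-$. For some $\Lambda_0>0$ we have $\mathfrak{a}_*(\zeta^-,\zeta^-)\le-\Lambda_0\|\zeta^-\|_{\mathbb{H}}^2$. Also $\mathfrak{a}_*(\zeta^+,\zeta^+)\ge0$, and
$$\|\zeta^-\|_{\mathbb{V}}^2+\|\zeta^+\|_{\mathbb{V}}^2\le C\big(\|\zeta\|_{\mathbb{H}}^2+\mathfrak{a}_*(\zeta^+,\zeta^+)\big).$$
Set $\Psi(\zeta)=\|\zeta^-\|_{\mathbb{H}}^2-\|\zeta^+\|_{\mathbb{H}}^2$ and $\omega=\|a-W''(\vp_*)\|_{L^\infty}+|B-B_*|$. Testing \eqref{lin} with $\zeta^--\zeta^+$ gives
$$\frac12\frac{\mathrm{d}\Psi}{\mathrm{d}t}\ge\Lambda_0\|\zeta^-\|_{\mathbb{H}}^2+(1-C\omega)\,\mathfrak{a}_*(\zeta^+,\zeta^+)-C\omega\|\zeta\|_{\mathbb{H}}^2 .$$
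If $\omega$ stays small and $\Psi$ is ever positive, then $\Psi$ grows exponentially, which is impossible for bounded solutions. By \eqref{Bt}, there are thus $d_*,t_*>0$ with the following property. For $t_0\ge t_*$ let
$$F=\{(\vp_0,v_0)\in\cV:\ \|\vp(t)-\vp_*\|_{L^\infty}\le d_*\ \text{for all }t\ge t_0\}.$$
Then any two solutions starting in $F$ with the same $u(0)$ satisfy $\Psi(\zeta(t_0))\le0$. The set $F$ is closed by Lemma \ref{lem:WX}.

\medskip\textbf{Step 3. $F$ has empty interior.} Suppose that it has an interior point. Moving this point slightly forward in time, we may assume that its solution $Z$ is bounded in $H^3\times H^1$ and separated from $\pm1$ on $[0,+\infty)$. For smooth $\zeta_0\in\mathbb{V}$, let $\zeta$ solve \eqref{lin} with $a=W''(\vp)$ and $\zeta(0)=\zeta_0$. Test the equation for $\zeta_1$ with $\Delta^2\zeta_1$ and the one for $\zeta_2$ with a large multiple of $-\Delta\zeta_2$. Since $a$ is bounded in $H^2$, this shows that $\zeta_1$ is bounded in $H^2\subset L^\infty$ on $[0,t_0]$.

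For small $s$, let $Z^s$ be the solution with datum perturbed by $s\zeta_0$. The function $Z+s\zeta$ solves the same system, up to an error in $\mu$ that is $O(s^2)$ in $L^\infty$. Since $W''\ge-\theta_0$, testing the difference of the equations in $\mathbb{H}$ and using Gronwall's lemma yields $\|(Z^s-Z-s\zeta)(t_0)\|_{\mathbb{H}}=O(s^2)$. Step 2 now gives $\Psi(\zeta(t_0))\le0$.

On the other hand, the vectors $\zeta(t_0)$ are dense in $\mathbb{H}$. Indeed, let $Y_0$ be orthogonal to all of them, and let $Y$ solve the adjoint of \eqref{lin} backward from $Y(t_0)=Y_0$. Then $(\zeta,Y)_{\mathbb{H}}$ is constant, so $Y(0)=0$. The forms are symmetric, and $a$ is bounded in $C^1(\Gamma)$, so
$$|(\mathfrak{a}_{a,B}-\mathfrak{a}_{0,0})(Y,Y')|\le C\|Y\|_{\mathbb{V}}\|Y'\|_{\mathbb{H}}.$$
By parabolic smoothing, Lemma \ref{lem:BU} applies to $Y(t_0-\cdot)$ on $[t_1,t_0]$ for every $t_1>0$, with $\mathbb{A}$ the operator of $\mathfrak{a}_{0,0}$. Hence $Y_0=0$. Since the closed cone $\{\Psi\le0\}$ is not all of $\mathbb{H}$, we have a contradiction.

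Finally, $C(\Gamma)$ is separable, so countably many of the balls $\{\|\vp-\vp_*\|_{L^\infty}<d_*\}$ cover the unstable steady states. The data with an unstable limit therefore lie in countably many sets $F$, with $t_0\in\mathbb{N}$. Baire's theorem proves (2). \hfill$\square$

\section{Transition Layers of Stable Steady States}\label{sec:layers}

We prove Theorem \ref{thm:size} by contradiction. If it fails, then for each $j\in\mathbb{N}$ there is a counterexample with $c_*=1/j$ and $C_*=j$. We work with this sequence throughout Sections \ref{sec:layers} and \ref{sec:size}, and omit the index. All statements refer to large $j$. The symbol $o(1)$ refers to $j\to\infty$ and is uniform in the base point, and $c,C>0$ are independent of $j$.

\subsection{Rescaling and first estimates}

Dilate $\Gamma$ to $\Gamma_\ep=\ep^{-1}\Gamma$ and put
$$n=\ell/\ep\to\infty,\qquad\kappa^2=\ep^2\delta\gamma=(\delta/\ell)n^{-2},\qquad h=\ep\psi .$$
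From now on all operators and distances refer to $\Gamma_\ep$. Its second fundamental form is $O(\ep)$, with derivative $O(\ep^2)$, and $\ep=o(1/n)$. Its diameter and injectivity radius are comparable to $1/\ep$. Equation \eqref{steady} becomes
\begin{equation}\label{eq}
-\Delta\vp+W'(\vp)+h=0,\qquad-\Delta h+\kappa^2(h-\langle h\rangle)=n^{-3}(\vp-m).
\end{equation}
With $G_\kappa=(-\Delta+\kappa^2)^{-1}$, stability means that
\begin{equation}\label{stab}
Q(\xi)+n^{-3}(\xi,G_\kappa\xi)\ge0\quad\text{if }\langle\xi\rangle=0,\qquad Q(\xi):=\int\big(|\nabla\xi|^2+W''(\vp)\xi^2\big)\dd S .
\end{equation}
Define
$$L=\max\{1,(n\osc h)^{1/2}\},\qquad A=L/n^2 .$$
Heuristically, the largest domain has size $Ln$, and our goal is to bound $L$. Passing to a subsequence, we assume that either $L$ is bounded or $L\to\infty$.

\begin{lemma}\label{lem:first}
We have $|h|\le C$, $|\vp|\le1-c$, and the derivatives of $\vp$ up to order three are bounded. At a maximum point of $h$ we have $\vp\ge m$. Moreover,
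\begin{gather}
\kappa^2\osc h\le4n^{-3},\quad|\Delta h|\le4n^{-3},\quad L\le Cn^{1/2},\quad\kappa Ln\le2,\quad Ln\le C\diam\Gamma_\ep,\label{first}\\
|\nabla h|\le CA,\qquad|\nabla h(x)-\nabla h(y)|\le CA\Big(\frac{d(x,y)}{Ln}\Big)^{1/2}.\label{gradh}
\end{gather}
\end{lemma}

\begin{proof}
Evaluate the second equation in \eqref{eq} at the extrema of $h$. This gives $\kappa^2|h-\langle h\rangle|\le2n^{-3}$, hence the first two bounds in \eqref{first}, and also $\vp(x_*)\ge m$ at a maximum point $x_*$. By Harnack's inequality, $h\ge h(x_*)-C$ in $B_1(x_*)$. The function $\vp-\frac{m-1}2-2d(\cdot,x_*)^2$ has a positive interior maximum in this ball. At that point $\Delta\vp\le C$ and $W'(\vp)\ge-C$, so $h\le C$ there. Thus $\max h\le C$, and likewise $\min h\ge-C$. The maximum principle and Schauder estimates give the bounds on $\vp$.

The remaining bounds in \eqref{first} follow from the definition of $L$ and from $\osc h\le Cn^{-3}(\diam\Gamma_\ep)^2$. Interior estimates on balls of radius $cLn$ give \eqref{gradh}.
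\end{proof}

For $\xi\ge0$ and $R\ge2$, put
$$I_R(\xi)=\iint\Big(1+\log_+\frac R{d(x,y)}\Big)\xi(x)\xi(y)\dd S_x\dd S_y .$$

\begin{lemma}\label{lem:nonlocal}
Let $\xi_1,\xi_2\ge0$ have the same integral $\omega$, and let $\xi=\xi_1-\xi_2$. Suppose that $\kappa R\ge1$, or that $\int\xi_i\,d(\cdot,x_0)\dd S\le2R\omega$ for $i=1,2$ and some $x_0$. Then $(\xi,G_\kappa\xi)\le C_0(I_R(\xi_1)+I_R(\xi_2))$.
\end{lemma}

\begin{proof}
Let $P_t$ be the nonnegative operator with kernel $p_t-|\Gamma_\ep|^{-1}$, so that $(\xi,G_\kappa\xi)=\int_0^\infty e^{-\kappa^2t}(\xi,P_t\xi)\dd t$. By \eqref{heat}, this kernel is at most $Ct^{-1}e^{-d^2/(Ct)}$. Since $(\xi,P_t\xi)\le2\sum_i(\xi_i,P_t\xi_i)$, the times $t\le R^2$ contribute at most $C\sum_iI_R(\xi_i)$. For $t\ge R^2$, use $(\xi,P_t\xi)\le C\omega^2/t$ in the first case and $(\xi,P_t\xi)\le C\omega^2Rt^{-3/2}$ in the second. Either way these times contribute at most $C\omega^2\le CI_R(\xi_1)$.
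\end{proof}

\subsection{Local structure}

Let $\nu=\nabla\vp/|\nabla\vp|$. Let $\vp_\flat$ be the increasing solution of $\vp_\flat''=W'(\vp_\flat)$ joining $-p$ to $p$, with $\vp_\flat(0)=m$. Define $\beta\in(s_*,p)$ by $W''(\beta)=(0.95\lambda)^2$, and set $c_1=(s_*-|m|)/2$. The set $\Sigma$ is nonempty because $\langle\vp\rangle=m$.

\begin{lemma}\label{lem:local}
There is a constant $T$ such that the following hold, with $\cT=\{\dist(\cdot,\Sigma)\le T\}$ and $\mathcal{N}=\{\dist(\cdot,\Sigma)\le n^{5/4}\}$.
\begin{itemize}
\item[(1)] Uniformly in $x\in\Sigma$, we have $\vp(\exp_xy)-\vp_\flat(\nu(x)\cdot y)\to0$ in $C^2_{\rm loc}$.
\item[(2)] $|\vp-m|\ge c_1$ outside $\cT$.
\item[(3)] In $\mathcal{N}$ we have $h=o(1)$ and $|\vp|\le p+o(1)$. In $\mathcal{N}\setminus\cT$ we have $|\vp|\ge\beta$.
\item[(4)] If $\dist(x,\Sigma)\le\frac12n^{5/4}$ and $t=\min\{\dist(x,\Sigma),n\}$, then
$$\big||\vp(x)|-p\big|+|\nabla\vp(x)|\le C\Big(e^{-0.9\lambda t}+\sup_{B_{t+2}(x)}|h|\Big).$$
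\end{itemize}
\end{lemma}

\begin{proof}
Around any sequence of points, a subsequence converges locally to a solution of $\Delta\vp=W'(\vp)+h_0$ in $\mathbb{R}^2$, with $h_0$ constant. This limit is stable without constraint. To see this, take $\xi\in C_c^\infty(\mathbb{R}^2)$ and remove its mass with a bump function of radius $\rho$. For fixed $\rho$, the nonlocal term in \eqref{stab} is $O(n^{-3})$ by Lemma \ref{lem:nonlocal}. The bump tends to zero in $H^1$ as $\rho\to\infty$.

By Lemma \ref{lem:Liou} there are two cases. A constant limit satisfies $W''\ge0$, so its modulus is at least $s_*$. A monotone limit joins two critical points of $W(r)+h_0r$ with equal values, and this function is larger between them. They must be its two local minima. Since $W$ is even, this forces $h_0=0$, and the limit is a translate of $\vp_\flat$.

Statements (1) and (2) follow, as does $h=o(1)$ on $\Sigma$. Since $|\nabla h|\le Cn^{-3/2}$, we get $h=o(1)$ in $\mathcal{N}$. The constant limits at points of $\mathcal{N}$ are then $\pm p$, which gives (3).

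For (4) we may assume $t>T+2$. In $B_{t-T}(x)$ the function $f=|\vp|-p$ solves $-\Delta f+c(y)f=\pm h$ with $c(y)\ge(0.95\lambda)^2$. Compare $|f|$ with
$$C\sup|h|+C\exp\big(0.9\lambda[(d_0^2+d(\cdot,x)^2)^{1/2}-t]\big),$$
where $d_0$ is a large constant. Then apply the interior gradient estimate.
\end{proof}

By (1), $\Sigma$ is a finite union of disjoint smooth closed curves, and the nearest-point projection $\pi:\cT\to\Sigma$ is well defined. In any ball of fixed radius, $\Sigma$ lies on a single almost straight arc. In particular, for every fixed $T'$ the $T'$-neighborhood of $\Sigma$ fills a fraction $o(1)$ of any ball whose radius tends to infinity. We write $d_\Sigma$ for the distance along $\Sigma$, which is infinite between different components. We write $k$ for the curvature of $\Sigma$ in $\mathbb{R}^3$, so that $k=|\partial_s\nu|+O(1/n)$.

\subsection{A family of test functions}

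Set
$$U=\max\{W''(\vp),W''(\beta)\},\qquad V=U-W''(\vp)\ge0,\qquad\mathrm{d}\sigma=V|\nabla\vp|\dd S .$$
Inside $\mathcal{N}$, the measure $\sigma$ is carried by $\cT$, and $U\le\lambda^2+o(1)$. Let $\cG$ denote the inverse of $-\Delta+U$ and also its symmetric kernel. With $d=d(x,y)$,
\begin{equation}\label{kernel}
0<\cG(x,y)\le C\Big(1+\log_+\frac1d\Big)e^{-cd},\qquad\cG(x,y)\ge ce^{-1.1\lambda d}\quad\text{if }x\in\cT,\ d\le n .
\end{equation}
The upper bound follows from $U\ge c$ and \eqref{heat}. The lower bound follows by comparison with $e^{-1.1\lambda d}-e^{-2.2\lambda n}$ in $B_{2n}(x)\setminus B_{d_0}(x)$, for a large constant $d_0$. The upper bound and the triangle inequality imply that, for $f\ge0$,
\begin{equation}\label{IG}
I_R(\cG f)\le C\iint\Big(1+\log_+\frac R{1+d(x,y)}\Big)f(x)f(y)\dd S_x\dd S_y .
\end{equation}
The function $g=\cG1$ satisfies $c\le g\le C$. Near $\Sigma$ it converges to the unique bounded solution of the limiting equation, which depends only on the normal variable. Hence there is $c_0>0$ such that
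\begin{equation}\label{tube}
\int_{\cT}(f\circ\pi)\,g\dd\sigma=(c_0+o(1))\int_\Sigma f\dd s\qquad\text{for all }f\ge0 .
\end{equation}

In the next lemma, subscripts denote evaluation at a point.

\begin{lemma}\label{lem:test}
Let $\chi\ge0$ be bounded and measurable, and let $e$ be a tangent vector field with $|e|\le1$. Put $H=1+e\cdot\nu$, $X=\nu+e$ and $\xi=\int\cG(\cdot,y)\chi_yH_y\dd\sigma_y$. Then
\begin{equation}\label{test}
Q(\xi)\le\iint\cG(x,y)\mathcal{P}(x,y)\dd\sigma_x\dd\sigma_y-\int\chi^2Hg\,X\cdot\nabla h\dd\sigma+Cn^{-2}\int\chi^2\dd\sigma,
\end{equation}
where $\mathcal{P}(x,y)=\chi_xH_x(\chi_xX_x\cdot\nu_y-\chi_yH_y)$.
\end{lemma}

\begin{proof}
Regard $z=\nabla\vp$ as a map into $\mathbb{R}^3$, and let $N$ be the unit normal of $\Gamma_\ep$. Differentiating \eqref{eq} and using the Bochner and Gauss formulas, we get componentwise
\begin{equation}\label{zeq}
(-\Delta+W''(\vp))z=-\nabla h+\mathfrak{r},\qquad\mathfrak{r}=O(n^{-2})+O(n^{-1})N .
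\end{equation}
Thus $z=\cG(Vz-\nabla h+\mathfrak{r})$. Since $X_x$ is tangent at $x$, we have $|X_x\cdot N_y|\le Cd(x,y)/n$. By \eqref{gradh} and \eqref{kernel},
\begin{equation}\label{zid}
X_x\cdot z_x=\int\cG(x,y)X_x\cdot\nu_y\dd\sigma_y-g_xX_x\cdot\nabla h(x)+O(n^{-2}).
\end{equation}
Let $f=\chi H|z|$, so that $(-\Delta+U)\xi=Vf$. From $\xi^2\ge2\xi f-f^2$ we obtain
$$Q(\xi)=(\xi,Vf)-(V\xi,\xi)\le(Vf,f)-(\xi,Vf).$$
Now $(Vf,f)=\int\chi^2H\,X\cdot z\dd\sigma$, because $X\cdot z=H|z|$. Inserting \eqref{zid} gives \eqref{test}.
\end{proof}

The kernel controls the curvature. Fix a small $r_0$ such that $V|\nabla\vp|\ge c$ on $B=B_{r_0}(x_0)$ for all $x_0\in\Sigma$. We claim that
\begin{equation}\label{kcontrol}
k(x_0)^2\le C\iint_{B\times B}\cG(x,y)|\nu_x-\nu_y|^2\dd\sigma_x\dd\sigma_y+Cn^{-2}.
\end{equation}
Indeed, choose $y\in B$ so that $\|\nu-\nu_y\|_{L^2(B)}^2$ is at most $C$ times the double integral. The component $z^\perp$ of $z$ orthogonal to $\nu_y$ satisfies $|z^\perp|\le C|\nu-\nu_y|$, and it solves \eqref{zeq} with right-hand side $O(1/n)$. The interior $C^1$ estimate for $z^\perp$ bounds $|\nabla\nu(x_0)|$, which gives \eqref{kcontrol}.

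\subsection{Flatness on the logarithmic scale}

\begin{lemma}\label{lem:flat}
Along every arc of $\Sigma$ of length $O(\log n)$, the unit tangent varies by $o(1)$.
\end{lemma}

\begin{proof}
We use the logarithmic cutoff familiar from the proof of Lemma \ref{lem:Liou}. Fix $x_0\in\Sigma$ and write $|x|=d(x,x_0)$. Let $\chi=1$ for $|x|\le n^{1/8}$, let $\chi=0$ for $|x|\ge n^{1/4}$, and let $\chi$ be affine in $\log|x|$ in between. Take $e=0$ in Lemma \ref{lem:test}. Then
$$\mathcal{P}(x,y)+\mathcal{P}(y,x)=(\chi_x-\chi_y)^2-\tfrac12(\chi_x^2+\chi_y^2)|\nu_x-\nu_y|^2 .$$
The last two terms of \eqref{test} are $O(An^{1/2})=O(1/n)$, and $\omega=\int\xi\le Cn^{1/2}$.

Let $\zeta\ge0$ be a bump function at scale $n$ in $B_n(x_0)$, with integral one. Then $Q(\xi-\omega\zeta)\le Q(\xi)+C\omega^2n^{-2}$. By Lemma \ref{lem:nonlocal} with $R=n$ and by \eqref{IG}, the nonlocal term for $\xi-\omega\zeta$ is at most $Cn^{-3}\omega^2\log n$. Hence \eqref{stab} gives
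\begin{align*}
\iint\cG\,\chi_x^2|\nu_x-\nu_y|^2\dd\sigma_x\dd\sigma_y&\le\iint\cG\,(\chi_x-\chi_y)^2\dd\sigma_x\dd\sigma_y+\frac Cn\\
&\le\frac C{(\log n)^2}\int_{|x|\le2n^{1/4}}\frac{\mathrm{d}\sigma}{(n^{1/8}+|x|)^2}+\frac Cn .
\end{align*}
The last integral is $o(\log n)$, because $\cT$ fills a fraction $o(1)$ of large balls. By \eqref{kcontrol}, the integral of $k^2$ over $\Sigma\cap\{|x|\le n^{1/8}-1\}$ is $o(1/\log n)$. The Cauchy-Schwarz inequality finishes the proof.
\end{proof}

Fix $b=\Lambda\log n$. We take $\Lambda$ so large that $e^{-cb}\le n^{-2}$ for each of the decay rates $c$ used below, none of which depends on $\Lambda$. By Lemma \ref{lem:flat}, arcs of $\Sigma$ remain almost straight over lengths much larger than $b$. Since they cannot cross, we obtain the following picture.

\begin{itemize}
\item[\textbf{(G)}] In normal coordinates at $\bar x\in\Sigma$, the set $\Sigma\cap B_{5b}(\bar x)$ lies on finitely many disjoint arcs of $\Sigma$. They are graphs of slope $o(1)$ over the segment of length $20b$ of the tangent line at $\bar x$. Their mutual distances tend to infinity. On consecutive graphs the normals $\nu$ are opposite up to $o(1)$, since $\vp-m$ changes sign across each graph.
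\end{itemize}

We measure the distance to the next layer by
$$a(\bar x)=\min\big\{b,\ \inf\{d(\bar x,y):\ y\in\Sigma,\ d_\Sigma(\bar x,y)>2b\}\big\}.$$
By \textbf{(G)}, the function $a$ is $1$-Lipschitz along $\Sigma$, and $\min a\to\infty$.

\section{Size of the Domains}\label{sec:size}

\subsection{A stability inequality for a single layer}

For $x_0\in\Sigma$ and $1\le r\le n$, define on $\Sigma$ the cutoff
$$\chi=\min\{1,(2-d_\Sigma(\cdot,x_0)/r)_+\}.$$
Its support has length $\cL\le4r$, and $\int\chi\dd s\ge\cL/2$. Fix $\tau\in(0,1]$. Below, $c$ and $C$ are independent of $\tau$. The letter $\vartheta$ denotes nonnegative sequences that may depend on $\tau$, are bounded, and tend to zero if $L\to\infty$. Examples are $o(1)$, $L^{-1/2}$ and $C(\tau)L^{-1}\log(2L)$.

\begin{proposition}\label{prop:one}
Let $e$ be a tangent field with $|e|\le1-\tau$ and Lipschitz constant at most $1/n$. Then
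\begin{equation}\label{one}
\mathcal{S}:=\int_\Sigma\chi^2\Big[c_0(1+e\cdot\nu)(\nu+e)\cdot\nabla h+c\tau k^2+c\tau^2e^{-1.1\lambda a}\Big]\dd s\le\frac Cr+\vartheta Ar+\vartheta A^{3/2}r^2 .
\end{equation}
\end{proposition}

\begin{proof}
Extend $\chi$ by $\chi\circ\pi$ in $\cT$ and by zero elsewhere, and let $\xi$ be as in Lemma \ref{lem:test}. Note that $\tau\le H\le2$. The quantities $\nu$, $e$ and $\nabla h/A$ vary by $o(1)$ across $\cT$. So, by \eqref{tube}, the last two terms of \eqref{test} are at most
$$-c_0\int_\Sigma\chi^2HX\cdot\nabla h\dd s+\vartheta A\cL .$$
We split the double integral in \eqref{test}. Call $(x,y)$ a near pair if $x,y\in\cT$ and $d_\Sigma(\pi x,\pi y)\le2b$, and a far pair otherwise.

\medskip\textbf{Step 1. Near pairs.} We have
$$\mathcal{P}(x,y)=H_xH_y\chi_x(\chi_x-\chi_y)-\tfrac12H_x\chi_x^2|\nu_x-\nu_y|^2+\chi_x^2H_x(e_x-e_y)\cdot\nu_y .$$
The set of near pairs is symmetric, so we may symmetrize each term. The first becomes $\frac12H_xH_y(\chi_x-\chi_y)^2$. With $d=d(x,y)$, the third becomes
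\begin{align*}
\tfrac12(e_x-e_y)\cdot(\chi_x^2H_x\nu_y-\chi_y^2H_y\nu_x)&\le\frac{Cd}n\Big[|\chi_x^2-\chi_y^2|+\chi_y^2\Big(|\nu_x-\nu_y|+\frac dn\Big)\Big]\\
&\le(\chi_x-\chi_y)^2+\frac\tau4\chi_y^2|\nu_x-\nu_y|^2+\frac{Cd^2}{\tau n^2}(\chi_x^2+\chi_y^2).
\end{align*}
By \textbf{(G)}, near pairs satisfy $|\chi_x-\chi_y|\le C(1+d)/r$. Using \eqref{kernel} and \eqref{kcontrol}, we see that near pairs contribute at most
$$C\cL r^{-2}+\vartheta A\cL-c\tau\int_\Sigma\chi^2k^2\dd s .$$

\textbf{Step 2. Far pairs.} Here we use $\mathcal{P}(x,y)\le\chi_x^2H_xX_x\cdot\nu_y$. Fix $x$ with $\chi_x>0$, and apply \textbf{(G)} at $\bar x=\pi x$. The points $y\notin B_{3b/2}(\bar x)$ contribute $O(n^{-2})$ to $\int\cG(x,y)X_x\cdot\nu_y\dd\sigma_y$. The remaining far points project onto graphs other than the one through $\bar x$. Let $\sigma_1$ be the part of $\sigma$ in $B_{3b/2}(\bar x)$ that projects onto the adjacent graphs, of which there are at most two. Let $\sigma_2$ be the part that projects onto the graphs beyond them. Put $f_i=\cG\sigma_i$.

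Let $\mathcal{O}$ be the component containing $x$ of $B_b(\bar x)$ minus the adjacent graphs. In $\mathcal{O}$ we have $(-\Delta+U)f_2=0\le(-\Delta+U)f_1$. On the part of $\partial\mathcal{O}$ on the adjacent graphs, $f_1\ge c$ and $f_2=o(1)$. On the rest of $\partial\mathcal{O}$, $f_2\le C$. For small $c$, the function $\cosh(c\,d(\cdot,\bar x))$ is a supersolution. The maximum principle gives
$$f_2(x)\le o(1)f_1(x)+Ce^{-cb}.$$
On the support of $\sigma_1$ we have $\nu_y=-\nu_x+o(1)$, and so $X_x\cdot\nu_y\le-\tau/2$. Consequently,
$$\int_{\rm far}\cG(x,y)X_x\cdot\nu_y\dd\sigma_y\le-\frac\tau4f_1(x)+Cn^{-2}\le-c\tau e^{-1.1\lambda a(\bar x)}+Cn^{-2}.$$
The last inequality follows from \eqref{kernel} if $a(\bar x)<b$, and from the choice of $\Lambda$ otherwise. Thus far pairs contribute at most $-c\tau^2\int\chi^2e^{-1.1\lambda a}\dd s+\vartheta A\cL$.

\medskip\textbf{Step 3. The nonlocal term.} Let $R=C_1Ln$, where $C_1\ge100$ is fixed in Step 4. Parametrize the curve by arc length as $x(s)$. For $y\in\mathbb{R}^3$ put $Y=x(s)-y$ and $l=\log_+(\cL/|Y|)$. Since $|Y|l\le\cL$, we have $\partial_s[(Y\cdot x')l]\ge l-1-\cL k$. Multiplying by $\chi^2$ and integrating gives
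$$\int\chi^2l\dd s\le C\cL\Big(1+\int\chi^2k\dd s\Big).$$
By \eqref{IG} and $2\chi(s)\chi(s')\le\chi(s)^2+\chi(s')^2$, it follows that
$$n^{-3}I_R(\xi)\le Cn^{-3}\cL^2\Big(1+\log\frac R\cL+\int\chi^2k\dd s\Big).$$
As $\cL\le4n$, we have $\cL\log(R/\cL)\le Cn\log(2L)$. By Young's inequality, the curvature term is at most an arbitrarily small multiple of $\tau\int\chi^2k^2\dd s$ plus $C(\tau)n^{-6}\cL^5\le\vartheta A\cL$. Together with Steps 1 and 2, and after decreasing $c$ in $\mathcal{S}$, this proves
\begin{equation}\label{piece}
Q(\xi)+C_0n^{-3}I_R(\xi)\le-\mathcal{S}+C\cL r^{-2}+\vartheta A\cL .
\end{equation}

\textbf{Step 4. The mass constraint.} We claim that there is $x_1\in\Sigma$ with $d(x_0,x_1)\ge10n$ such that $\kappa R\ge1$ or $d(x_0,x_1)\le R$.

First, $\Sigma\not\subset B_{10n}(x_0)$. Otherwise $\vp-m$ has one sign and modulus at least $c_1$ outside $B_{11n}(x_0)$. This contradicts $\langle\vp\rangle=m$, because $|\Gamma_\ep|/n^2\to\infty$. The claim follows if $\kappa R\ge1$ or $R\ge\diam\Gamma_\ep$. In the remaining case, suppose that $\Sigma$ misses the annulus $\{10n\le d(\cdot,x_0)\le R\}$. This annulus contains a ball of radius $cR$ disjoint from $\cT$. Since $\kappa^2\osc h\le C_1^{-2}n^{-3}$, equation \eqref{eq} shows that $\Delta h$ has one sign on that ball and modulus at least $(c_1-C_1^{-2})n^{-3}$. For large $C_1$ this yields $\osc h\ge cC_1^2L^2/n>L^2/n$, a contradiction. The claim is proved.

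Let $\xi'$ be the test function centered at $x_1$ with $r=n$, $e=0$ and $\tau=1$, and let $\cL'$ be the corresponding length. Then $\omega'=\int\xi'\ge c\cL'$. We assert that
\begin{equation}\label{comp}
Q(\xi')+C_0n^{-3}I_R(\xi')\le\vartheta A^{3/2}\omega'^2 .
\end{equation}
If the component of $x_1$ is longer than $2n$, then $\cL'\ge2n$, and \eqref{piece} bounds the left-hand side by $CA\cL'\le CL^{-1/2}A^{3/2}\cL'^2$. Otherwise the cutoff equals one on this closed curve. The curve bounds a region of area at most $C\cL'^2$, so the divergence theorem gives $|\int\nu\cdot\nabla h\dd s|\le Cn^{-3}\cL'^2\le\vartheta A\cL'$. Fenchel's inequality gives $\int k^2\dd s\ge4\pi^2/\cL'$. So \eqref{piece} yields the bound $\vartheta A\cL'-c/\cL'\le C(\vartheta A)^{3/2}\cL'^2$. This proves \eqref{comp}.

Now let $\omega=\int\xi\le Cr$ and insert $\xi-(\omega/\omega')\xi'$ into \eqref{stab}. By the claim, Lemma \ref{lem:nonlocal} applies. The sources of $\xi$ and $\xi'$ are at distance at least $5n$, so the mixed term in $Q$ is $O(e^{-cn})\omega^2$ by \eqref{kernel}. Then \eqref{piece} and \eqref{comp} give \eqref{one}.
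\end{proof}

\subsection{Estimates on the interface}

\begin{lemma}\label{lem:GT}
Every component of $\Sigma$ has diameter at least $cA^{-1/2}$. On every arc of length at most $A^{-1/2}$ we have $\int k^2\dd s\le CA^{1/2}$. Moreover, $|h|\le CA^{1/2}$ on $\Sigma$.
\end{lemma}

\begin{proof}
Let $r=A^{-1/2}$, so that $cn^{3/4}\le r\le n$. Proposition \ref{prop:one} with $e=0$ and $\tau=1$, together with \eqref{gradh}, gives
\begin{equation}\label{curv}
\int_{d_\Sigma(\cdot,x_0)\le r}\big(k^2+e^{-1.1\lambda a}\big)\dd s\le\frac Cr\qquad\forall\,x_0\in\Sigma .
\end{equation}
Hence, for $r_1=c_2r$ with $c_2$ small, the arc through $x_0$ is a graph $y_2=f(y_1)$, $|y_1|\le2r_1$, with $|f'|\le1/10$. Here $(y_1,y_2)$ are normal coordinates at $x_0$ with $\partial_2=\nu(x_0)$. This proves the first two assertions.

The last assertion is a balance of forces on this graph. Put $t=y_2-f(y_1)$ and regard $a$ as a function of $y_1$. Choose smooth cutoffs $\chi_1\ge0$ and $\zeta$, where $\chi_1\not\equiv0$ is supported in $(-1,1)$, and $\zeta$ is supported in $[-0.5,0.5]$ with $\zeta=1$ on $[-0.4,0.4]$. Let $\jmath$ be the area density in these coordinates, and define
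$$Y=\jmath^{-1}\chi_1(y_1/r_1)\,\zeta(t/a)\,\partial_2 .$$
Multiplying the first equation of \eqref{eq} by $Y\cdot\nabla\vp$ and integrating by parts, we get
\begin{equation}\label{stress}
\Big|\int h\,Y\cdot\nabla\vp\dd S\Big|\le C\int\big(W(\vp)-W(p)+|\nabla\vp|^2\big)|\nabla Y|\dd S .
\end{equation}

Let $h_1=|h(x_0)|+1/r$. Then $h_1=o(1)$, and $|h|\le Ch_1$ in $B_r(x_0)$ by \eqref{gradh}. On the support of $Y$, the definition of $a$ gives $\dist(\cdot,\Sigma)\ge0.95|t|$. By Lemma \ref{lem:local}-(4), there we have
$$W(\vp)-W(p)+|\nabla\vp|^2\le C(e^{-1.7\lambda|t|}+h_1^2),\qquad|\nabla Y|\le\frac Cr+\frac Ca\mathbf{1}_{\{|t|\ge0.4a\}}.$$
Since $a\le b\le r$, the right-hand side of \eqref{stress} is at most
$$C\Big(1+rh_1^2+\int e^{-0.68\lambda a}\dd y_1\Big)\le C(1+rh_1^2).$$
In the last step we used $\int e^{-0.55\lambda a}\dd y_1\le C$, which follows from \eqref{curv} and the Cauchy-Schwarz inequality.

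On the left of \eqref{stress} we integrate by parts in $y_2$. Where $\zeta(t/a)$ is not locally constant, $\vp=p\,\mathrm{sign}(t)+o(1)$. Thus the integral equals
$$(2p+o(1))\,h(x_0)\,r_1\int\chi_1+O(Ar^2).$$
As $Ar^2=1$, we conclude that $|h(x_0)|\le C/r+Ch_1^2$. Since $h(x_0)=o(1)$, this gives $|h(x_0)|\le C/r$.
\end{proof}

The next lemma expresses the instability of an interface that has the phase $\{\vp>m\}$ on the side where $h$ is much larger.

\begin{lemma}\label{lem:RT}
If $L\to\infty$, then $\max_\Sigma\nu\cdot\nabla h\le o(A)$.
\end{lemma}

\begin{proof}
Otherwise, along a subsequence, there are $\alpha>0$ and $x_0\in\Sigma$ with $\nu\cdot\nabla h(x_0)\ge\alpha A$. Write $\nabla h(x_0)=A_0e_0$ with $|e_0|=1$, so that $\alpha A\le A_0\le CA$. Fix a small $\tau\le1/4$. Let $e$ be the tangential part of the constant vector $(1-\tau)e_0$, and let $r=\tau^{-1}A^{-1/2}=o(n)$. Put $y=\nu\cdot e_0$, and note that $y(x_0)>0$. By \eqref{gradh}, on the support of $\chi$,
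$$(1+e\cdot\nu)(\nu+e)\cdot\nabla h=A_0\,\big(1+(1-\tau)y\big)(y+1-\tau)+o(A).$$
The polynomial on the right is at least $-2\tau^2$ on $[-1,1]$ and at least $1/8$ on $[-1/2,1]$. Since $\vartheta\to0$, Proposition \ref{prop:one} gives
\begin{equation}\label{RT}
\int_{d_\Sigma(\cdot,x_0)\le r}\big(\alpha A\,\mathbf{1}_{\{y\ge-1/2\}}+\tau k^2\big)\dd s\le C\Big(\tau^2Ar+\frac1r\Big)+o(A^{1/2})\le C\tau A^{1/2}.
\end{equation}

If $y\ge-1/2$ on the whole domain of integration, the left-hand side is at least $c\alpha A^{1/2}$ by Lemma \ref{lem:GT}. Otherwise there is an arc starting at $x_0$, of length $s_1\le r$, on which $y\ge-1/2$ and which ends where $y=-1/2$. Since $|\partial_sy|\le k+C/n$, we have $\int k\dd s\ge1/4$ on this arc. The left-hand side of \eqref{RT} is then at least
$$\alpha As_1+\frac\tau{16s_1}\ge\frac12(\alpha\tau A)^{1/2}.$$
Both cases contradict \eqref{RT} when $\tau$ is small.
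\end{proof}

\subsection{Proof of Theorems \ref{thm:size} and \ref{thm:raft}}

\textbf{Step 1. $L$ is bounded.} Suppose that $L\to\infty$, so that $\osc h=L^2/n$ and $A^{1/2}=o(L^2/n)$. Using the symmetry $(\vp,m,h)\mapsto(-\vp,-m,-h)$, we can arrange that
\begin{equation}\label{norm}
\max h\ge\frac{c_1}8\osc h,\qquad\kappa^2\langle h\rangle\ge-\frac{c_1}2n^{-3}.
\end{equation}
Indeed, first make $\langle h\rangle\ge0$. If the first inequality fails, then $\kappa^2\langle h\rangle\le\kappa^2\max h\le\frac{c_1}2n^{-3}$ by \eqref{first}, and reversing the signs gives \eqref{norm}.

In $\Omega_+=\{\vp>m\}\setminus\cT$, Lemma \ref{lem:local}-(2) and \eqref{norm} give
$$(-\Delta+\kappa^2)h\ge\frac{c_1}2n^{-3}.$$
On $\partial\Omega_+$ we have $|h|\le CA^{1/2}$ by Lemma \ref{lem:GT}. By the maximum principle, $h\ge-CA^{1/2}$ in $\Omega_+$.

Let $x_*$ be a maximum point of $h$. By \eqref{norm}, \eqref{gradh} and Lemma \ref{lem:GT}, we have $\dist(x_*,\Sigma)\ge cLn$. By Lemma \ref{lem:first}, $x_*\in\Omega_+$. Let $x_1\in\Sigma$ be a point nearest to $x_*$. A minimizing geodesic $x(s)$ from $x_1$ to $x_*$ starts in the direction $\nu(x_1)$. Take $\rho=c_3Ln$ with $c_3$ small, and put $x_2=x(\rho)$. Then $B_{\rho-T}(x_2)\subset\Omega_+$. Since $\kappa\rho\le2$, comparison on this ball gives
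$$h+CA^{1/2}\ge cn^{-3}\big((\rho-T)^2-d(\cdot,x_2)^2\big).$$
Note that $n^{-3}\rho=c_3A$ and $A^{1/2}=o(\rho A)$. For fixed $t\in(0,1)$ we therefore have
$$h(x(t\rho))\ge(ct-o(1))\rho A .$$
On the other hand, Lemmas \ref{lem:GT} and \ref{lem:RT} and the H\"older estimate \eqref{gradh} give
$$h(x(t\rho))\le h(x_1)+t\rho\big(\nu\cdot\nabla h(x_1)+CAt^{1/2}\big)\le(Ct^{3/2}+o(1))\rho A .$$
For small $t$ these inequalities contradict each other.

\medskip\textbf{Step 2. Conclusion.} We now know that $A\le Cn^{-2}$ and $\osc h\le C/n$. Lemma \ref{lem:GT} gives assertion (2) of Theorem \ref{thm:size} and the bound $|h|\le C/n$, that is, $|\psi|\le C/\ell$. Integrate the second equation of \eqref{eq} over a ball $B$ of radius $\rho\le c/\ep$. Using $|\nabla h|\le Cn^{-2}$, we get
\begin{equation}\label{mass}
\Big|\frac1{|B|}\int_B\vp\dd S-m\Big|\le C\Big(\frac n\rho+\kappa^2n^2\Big)=C\Big(\frac n\rho+\frac\delta\ell\Big).
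\end{equation}
In view of Lemma \ref{lem:local}-(2), every ball of radius $Cn$ meets $\Sigma$. Lemma \ref{lem:local}-(4) thus applies at all points and gives the rest of assertion (3).

Finally, consider balls of radius $\rho\in[jn,1/(j\ep)]$. By \eqref{mass}, the average of $\vp$ over such a ball is $m+o(1)$. For fixed $T'$, we have $||\vp|-p|\le Ce^{-0.9\lambda T'}+o(1)$ outside the $T'$-neighborhood of $\Sigma$, which fills a fraction $o(1)$ of the ball. Letting $T'\to\infty$, we find that the area fractions in assertion (1) converge uniformly to $(p\pm m)/(2p)$.

So for large $j$ all the conclusions hold with $c_*=1/j$ and $C_*=j$, contrary to the choice of the sequence. This proves Theorem \ref{thm:size}. Theorem \ref{thm:raft} follows from Theorems \ref{thm:conv} and \ref{thm:size} and from \eqref{vinf}. \hfill$\square$

\section{Macrodomains for Weak Affinity}\label{sec:macro}

\textbf{Proof of Theorem \ref{thm:macro}.} We return to the surface $\Gamma$. Let $\widetilde W(r)$ be $W(r)+\ep r^2/(2\delta)$ minus its minimum value. If $\ep/\delta$ is small, then $\widetilde W$ has wells $\pm\tilde p$ with $|\tilde p-p|\le C\ep/\delta$, and $\widetilde W(r)\ge c(|r|-\tilde p)^2$. The spectral theorem gives $E=\mathcal{I}-\mathcal{K}+\text{const}$, where
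$$\mathcal{I}(\vp)=\int_\Gamma\Big[\frac\ep2|\nabla\vp|^2+\frac1\ep\widetilde W(\vp)\Big]\dd S,\qquad\mathcal{K}(\vp)=\frac\gamma2\int_0^\infty e^{-\delta\gamma t}(\vp,\vp-e^{t\Delta}\vp)\dd t\ge0 .$$
Let $\Phi'=(2\widetilde W)^{1/2}$. Then $\int|\nabla\Phi(\vp)|\dd S\le\mathcal{I}(\vp)$, and $(r-r')^2\le C|\Phi(r)-\Phi(r')|$ on $[-1,1]$. By \eqref{heat} and the $L^1$ Poincar\'e inequality on balls,
$$(\vp,\vp-e^{t\Delta}\vp)=\frac12\iint p_t(x,y)(\vp(x)-\vp(y))^2\dd S_x\dd S_y\le Ct^{1/2}\int_\Gamma|\nabla\Phi(\vp)|\dd S .$$
Hence $\mathcal{K}\le C(\ell/\delta)^{3/2}\mathcal{I}\le\frac12\mathcal{I}$ when $\delta/\ell$ is large.

Let $\vp_0$ interpolate linearly between $\pm\tilde p$ across a strip of width $\ep$ along a smooth closed curve, placed so that $\langle\vp_0\rangle=m$. Then $\mathcal{I}(\vp_0)\le C$. Choose $v_0$ so that $u(0)=u_*$ and $w(0)=w_{\vp_0}$. The functional $J$ is continuous on $\cV$. By \eqref{Bt}, \eqref{square} and \eqref{dJ}, all data in a neighborhood of $(\vp_0,v_0)$ have limits with $E(\vp_\infty)\le E(\vp_0)+1$. Therefore $\mathcal{I}(\vp_\infty)\le2\mathcal{I}(\vp_0)+2\le C$. The lower bound on $\widetilde W$ gives the $L^2$ estimate, and the coarea formula gives the level set of bounded length. \hfill$\square$

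\begin{thebibliography}{99}
\itemsep=-1pt
\bibitem{AK} H. Abels and J. Kampmann, On a model for phase separation on biological membranes and its relation to the Ohta-Kawasaki equation, European J. Appl. Math., \textbf{31} (2020), 297--338.
\bibitem{AFM} E. Acerbi, N. Fusco and M. Morini, Minimality via second variation for a nonlocal isoperimetric problem, Comm. Math. Phys., \textbf{322} (2013), 515--557.
\bibitem{ACO} G. Alberti, R. Choksi and F. Otto, Uniform energy distribution for an isoperimetric problem with long-range interactions, J. Amer. Math. Soc., \textbf{22} (2009), 569--605.
\bibitem{BT} C. Bardos and L. Tartar, Sur l'unicit\'e r\'etrograde des \'equations paraboliques et quelques questions voisines, Arch. Rational Mech. Anal., \textbf{50} (1973), 10--25.
\bibitem{BCN} H. Berestycki, L. Caffarelli and L. Nirenberg, Further qualitative properties for elliptic equations in unbounded domains, Ann. Scuola Norm. Sup. Pisa, \textbf{25} (1997), 69--94.
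\bibitem{CFFFS} H. Chan, X. Fern\'andez-Real, A. Figalli, E. Florit-Simon and J. Serra, Stable solutions of the Allen-Cahn equation in dimension three are one-dimensional, (2026), arXiv:2609.30194.
\bibitem{Ch} R. Chill, On the {\L}ojasiewicz-Simon gradient inequality, J. Funct. Anal., \textbf{201} (2003), 572--601.
\bibitem{CM} O. Chodosh and C. Mantoulidis, Minimal surfaces and the Allen-Cahn equation on 3-manifolds: index, multiplicity, and curvature estimates, Ann. of Math., \textbf{191} (2020), 213--328.
\bibitem{Da} E. N. Dancer, Stable and finite Morse index solutions on $\mathbb{R}^n$ or on bounded domains with small diffusion, Trans. Amer. Math. Soc., \textbf{357} (2005), 1225--1243.
\bibitem{DDW} J. D\'avila, M. del Pino and J. Wei, Nonlocal $s$-minimal surfaces and Lawson cones, J. Differential Geom., \textbf{109} (2018), 111--175.
\bibitem{DMC} N. Destainville, M. Manghi and J. Cornet, A rationale for mesoscopic domain formation in biomembranes, (2018), arXiv:1807.07317.
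\bibitem{Fo} L. Foret, A simple mechanism of raft formation in two-component fluid membranes, Europhys. Lett., \textbf{71} (2005), 508--514.
\bibitem{GKRR} H. Garcke, J. Kampmann, A. R\"atz and M. R\"oger, A coupled surface-Cahn-Hilliard bulk-diffusion system modeling lipid raft formation in cell membranes, Math. Models Methods Appl. Sci., \textbf{26} (2016), 1149--1189.
\bibitem{GG} N. Ghoussoub and C. Gui, On a conjecture of De Giorgi and some related problems, Math. Ann., \textbf{311} (1998), 481--491.
\bibitem{GSR} J. G\'omez, F. Sagu\'es and R. Reigada, Actively maintained lipid nanodomains in biomembranes, Phys. Rev. E, \textbf{77} (2008), 021907.
\bibitem{He} D. Henry, \emph{Geometric Theory of Semilinear Parabolic Equations}, Lecture Notes in Math., Vol. 840, Springer, Berlin, 1981.
\bibitem{HT} S.-Z. Huang and P. Tak\'a\v{c}, Convergence in gradient-like systems which are asymptotically autonomous and analytic, Nonlinear Anal., \textbf{46} (2001), 675--698.
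\bibitem{LY} P. Li and S.-T. Yau, On the parabolic kernel of the Schr\"odinger operator, Acta Math., \textbf{156} (1986), 153--201.
\bibitem{LLW} Y. Liu, T. Luo, K. Wang, J. Wei, Y. Wei and K. Wu, Stable De Giorgi conjecture of the Allen-Cahn equation in $\mathbb{R}^3$, (2026), arXiv:2609.21680.
\bibitem{Mu} C. B. Muratov, Theory of domain patterns in systems with long-range interactions of Coulomb type, Phys. Rev. E, \textbf{66} (2002), 066108.
\bibitem{OK} T. Ohta and K. Kawasaki, Equilibrium morphology of block copolymer melts, Macromolecules, \textbf{19} (1986), 2621--2632.
\bibitem{Re} D. Reggiani, Global minimality of lamellae for isotropic Ohta-Kawasaki and Yukawa energies, (2026), arXiv:2610.08485.
\bibitem{RW} X. Ren and J. Wei, Wriggled lamellar solutions and their stability in the diblock copolymer problem, SIAM J. Math. Anal., \textbf{37} (2005), 455--489.
\bibitem{Si} L. Simon, Asymptotics for a class of non-linear evolution equations, with applications to geometric problems, Ann. of Math., \textbf{118} (1983), 525--571.
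\bibitem{Sp} E. N. Spadaro, Uniform energy and density distribution: diblock copolymers' functional, Interfaces Free Bound., \textbf{11} (2009), 447--474.
\bibitem{SZ} P. Sternberg and K. Zumbrun, Connectivity of phase boundaries in strictly convex domains, Arch. Rational Mech. Anal., \textbf{141} (1998), 375--400.
\bibitem{Te} R. Temam, \emph{Infinite-Dimensional Dynamical Systems in Mechanics and Physics}, Second edition, Springer, New York, 1997.
\bibitem{To} Y. Tonegawa, On stable critical points for a singular perturbation problem, Comm. Anal. Geom., \textbf{13} (2005), 439--459.
\bibitem{WW} K. Wang and J. Wei, Finite Morse index implies finite ends, Comm. Pure Appl. Math., \textbf{72} (2019), 1044--1119.
\bibitem{WX} H. Wu and S. Xu, Well-posedness and long-time behavior of a bulk-surface coupled Cahn-Hilliard-diffusion system with singular potential for lipid raft formation, (2023), arXiv:2308.01228.
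\end{thebibliography}
\end{document}
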